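\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gr}{\mathcal{G}_q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Asymptotically Optimal Coverings and\\ Subspace Codes of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the dimension $k$ of the subspaces grows with the length $n$, the general upper and lower bounds for codes and coverings in the Grassmannian differ by constant factors. We close this gap in three problems. We determine the $q$-covering number $C_q(n,k,t)$ up to a factor $1+o(1)$ whenever $q^{n-t}\to\infty$, uniformly in all parameters. We show that the packing bound is asymptotically attained, at every rate $k/n<1$, by codes that decode almost all erasure patterns uniquely and all of them with a list of constant size. We also determine the largest size of a non-constant dimension code, in the subspace and in the injection metric, up to a factor that tends to $1$ as the field or the distance grows. The case of constant dimension codes with list size one remains open.
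\end{abstract}

\section{Introduction}
\label{sec:intro}

For a prime power $q$, write $\mathcal{P}_q(n)$ for the set of subspaces of $\F_q^n$ and $\Gr(k,n)$ for those of dimension $k$. The number of the latter is the Gaussian coefficient $\Gauss{n}{k}$. Two metrics are used on $\mathcal{P}_q(n)$, the \emph{subspace distance} and the \emph{injection distance}:
\[
d_S(X,Y)=\dim X+\dim Y-2\dim(X\cap Y),\qquad
d_I(X,Y)=\max\{\dim X,\dim Y\}-\dim(X\cap Y).
\]
Let $A^S_q(n,d)$ and $A^I_q(n,d)$ be the largest sizes of codes in $\mathcal{P}_q(n)$ with minimum distance at least $d$ in these metrics. Let $A_q(n,d,k)$ be the largest size of a code in $\Gr(k,n)$ with minimum injection distance at least $d$.

Throughout the paper $1\le t<k<n$, and
\[
c=n-k,\qquad d=k-t+1\ge 2 .
\]
A code in $\Gr(k,n)$ has injection distance at least $d$ exactly when every $t$-subspace lies in at most one codeword. If instead every $t$-subspace lies in at least one member, the family is a \emph{covering} and its members are \emph{blocks}. The least size of a covering is denoted by $C_q(n,k,t)$. Counting $t$-subspaces gives the packing and covering bounds
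\begin{equation}
\label{eq:B}
A_q(n,d,k)\le B\le C_q(n,k,t),\qquad B=\Gauss{n}{t}\Big/\Gauss{k}{t}.
\end{equation}

Subspace codes correct errors and erasures in random network coding~\cite{ko08}. For $n\ge 2k$, lifted maximum rank distance (MRD) codes have $q^{ct}$ codewords~\cite{si08}, which is within a constant factor of $B$. A long line of work tries to recover this factor. It includes the multilevel construction~\cite{et09} and the constructions of Silberstein and Trautmann~\cite{st15}, which are the starting point of this paper. For $q=2$ the guaranteed fraction of the upper bound has risen from about $0.577$ to about $0.616$~\cite{hk17}.

For fixed $q$ and $k$ the asymptotics are known. Blackburn and Etzion~\cite{be12} proved that both inequalities in~(\ref{eq:B}) are asymptotically tight as $n\to\infty$. Keevash, Sah and Sawhney~\cite{kss} proved that equality holds for all large admissible $n$. These probabilistic arguments do not reach dimensions $k$ proportional to $n$, where the largest codes are found. Our results allow such $k$.

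First, we solve the covering problem asymptotically. We prove that
\begin{equation}
\label{eq:introcov}
C_q(n,k,t)=(1+o(1))\max\left\{B,\ \frac{q^{c(t+1)}-1}{q^c-1}\right\}\qquad\text{as } q^{n-t}\to\infty,
\end{equation}
uniformly in $q,n,k,t$ (Theorem~\ref{thm:cover}). In particular, for fixed $q$ and $n\to\infty$, the covering bound is asymptotically tight if and only if $n-k\to\infty$. In dual form, (\ref{eq:introcov}) determines the $q$-analog of the Tur\'an density of the complete $r$-graph on $s$ vertices as $s\to\infty$, uniformly in $r$. For sets this is open even for $r=3$; see~\cite{pi25} for recent progress on the set problem.

Next, we turn to erasure correction. Fix $q$, $d$, $\eps>0$ and $\rho<1$. For all large $n$ and all $d\le k\le\rho n$ we obtain a code with at least $(1-\eps)B$ codewords and the following two properties (Theorem~\ref{thm:list}). Every codeword is determined by all but a fraction $\eps$ of its $t$-subspaces. Every $t$-subspace lies in at most $\lambda$ codewords, where $\lambda$ does not depend on $n$ or $k$. No code with the first property has more than $B/(1-\eps)$ codewords. For $k/n$ bounded away from $1/2$ from above, codes of minimum distance $d$ are exponentially smaller than these codes. The main new tool is a family of rank-metric codes that behave almost like MRD codes in shapes where the Singleton bound rules out the exact property.

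Finally, we consider non-constant dimension codes. Put $k=\lfloor n/2\rfloor$, let $\nu=1$ for even $n$ and $\nu=2$ for odd $n$, and let $2\le d\le k$. We prove that
\[
A^S_q(n,2d)=(1+O(q^{-d}))\,q^{ct},\qquad
A^S_q(n,2d-1),\ A^I_q(n,d)=(1+O(q^{-d}))\,\nu q^{ct},
\]
with an absolute implied constant (Theorem~\ref{thm:mixed}). The new part is the case of odd length and even subspace distance. There the bound obtained by treating each dimension separately is too large by a factor of two.

We do not determine $A_q(n,d,k)$ asymptotically for fixed $q$ and $d$ and $k$ proportional to $n$. Theorem~\ref{thm:list} solves a relaxation of that problem and does not improve the lower bounds on $A_q(n,d,k)$.

Section~\ref{sec:prelim} collects notation and known results. Coverings are treated in Section~\ref{sec:cover}, erasure codes in Section~\ref{sec:erasure}, and non-constant dimension codes in Section~\ref{sec:mixed}. Section~\ref{sec:compare} compares the results with earlier ones, and Section~\ref{sec:conclusion} lists open problems.

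\section{Preliminaries and Related Work}
\label{sec:prelim}

When $q$ and $d$ are understood, the pair $(c,t)$ determines $n$ and $k$. We then write $C(c,t)$ for $C_q(n,k,t)$ and $B(c,t)$ for $B$. We also put
\[
H(c,t)=1+q^c+\dots+q^{ct},\qquad \bar B(c,t)=q^{-ct}B(c,t),\qquad \bar C(c,t)=q^{-ct}C(c,t),
\]
and $C(c,0)=C(0,t)=1$.

\subsection{Gaussian Coefficients and Lifted MRD Codes}

Let $\kappa=\prod_{i\ge1}(1-2^{-i})^{-1}<3.47$. The product formula for Gaussian coefficients gives $\Gauss{a+b}{a}\le\kappa q^{ab}$ and
\begin{equation}
\label{eq:Bbar}
\bar B(c,t)=\prod_{i=d}^{k}\frac{1-q^{-c-i}}{1-q^{-i}} .
\end{equation}

\begin{lem}
\label{lem:est}
The following estimates hold.
\begin{enumerate}
\item $\bar B(c,t)$ is nondecreasing in $t$, and $1+\frac12q^{-d}\le \bar B(c,t)\le 1+4q^{-d}\le2$.
\item If $1\le c_1\le c$, then $\bar B(c_1,t)\ge(1-2^{-c_1})\bar B(c,t)$.
\item $\sum_{j\ge1}q^{-j(d-1+j)}\le1.07\,q^{-d}$.
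\end{enumerate}
\end{lem}

\begin{proof}
Each factor in~(\ref{eq:Bbar}) is at least $1$, and the first is at least $1+q^{-d}(1-q^{-c})$. The upper bound follows from $\prod_{i\ge d}(1-q^{-i})\ge1-2q^{-d}\ge\frac12$. The quotient in 2) is at least $\prod_{i\ge d}(1-q^{-c_1-i})\ge1-2^{-c_1}$. For 3), note that $j(d-1+j)=d+(j-1)(d+j)\ge d+4(j-1)$.
\end{proof}

\begin{thm}[\cite{de78,ga85}]
\label{thm:mrd}
For $d\le k\le m$ there is a linear subspace of $\Hom(\F_q^k,\F_q^m)$ with $q^{mt}$ elements in which every nonzero map has rank at least $d$.
\end{thm}

Such a space is an \emph{MRD code}. Restricting its maps to a $t$-subspace $T$ is a bijection onto $\Hom(T,\F_q^m)$. The graphs of its maps form the \emph{lifted MRD code}, so $A_q(n,d,k)\ge q^{ct}$ for $n\ge2k$~\cite{si08}.

Taking orthogonal complements preserves both metrics. Hence $A_q(n,d,k)=A_q(n,d,c)$. This number is $1$ if $c<d$. Otherwise~(\ref{eq:B}) and Lemma~\ref{lem:est}, applied in dimension $c$, give
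\begin{equation}
\label{eq:dual}
A_q(n,d,k)\le 2q^{k(c-d+1)}=2q^{ct}\,q^{-(d-1)(2k-n)} .
\end{equation}

\subsection{Coverings}

The next bounds are due to Etzion and Vardy~\cite{ev11}; we include the short proofs. Further constructions can be found in~\cite{et14}.

\begin{lem}
\label{lem:basic}
We have $C(c,t)\ge\frac{q^n-1}{q^k-1}\,C(c,t-1)$, and therefore
\[
C(c,t)\ge\max\{B(c,t),H(c,t)\}.
\]
Moreover, $C(c,t)\le\Gauss{c+t}{t}\le\kappa q^{ct}$ for all $c\ge0$.
\end{lem}

\begin{proof}
The blocks through a fixed point cover the $(t-1)$-subspaces of the quotient by that point. Summing over all points gives the first inequality. Iterating it gives $B(c,t)$. It also gives $C(c,t)\ge q^cC(c,t-1)+1$, because $(q^n-1)/(q^k-1)>q^c$, and this yields $H(c,t)$. For the upper bound, take all $k$-subspaces that contain a fixed $(k-t)$-subspace.
\end{proof}

\begin{thm}[\cite{be12}]
\label{thm:be}
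For fixed $q$, $k$ and $t$, we have $C_q(n,k,t)/B\to1$ as $n\to\infty$.
\end{thm}

\subsection{Eigenvalues of Inclusion Matrices}

The \emph{Grassmann graph} on $\Gr(a,n)$ joins two subspaces at injection distance $1$. Let $W_a$ be the $0/1$ matrix with rows indexed by $\Gr(t,n)$ and columns by $\Gr(a,n)$ that records inclusion. We need the following standard facts.

\begin{prop}[\cite{de76,fw86}]
\label{prop:eig}
Let $n=2k+1$ and $a\in\{k,k+1\}$. The Grassmann graph on $\Gr(a,n)$ has $k+1$ eigenspaces $V_0,\dots,V_k$, numbered by decreasing eigenvalue, and $V_0$ consists of the constant vectors. The matrix $W_a^{\mathsf T}W_a$ acts on $V_i$ as multiplication by
\[
\theta_i(a)=q^{i(a-t)}\Gauss{a-i}{t-i}\Gauss{n-t-i}{a-t}
\]
for $i\le t$, and as zero for $i>t$.
\end{prop}

\section{Constructions of Coverings}
\label{sec:cover}

We use two constructions. The first is nearly optimal when $q^d$ is large. The second reduces the remaining cases to blocks of bounded dimension.

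\subsection{Hyperplanes over an Extension Field}

If $n\ge c(t+1)$, a covering of size $H(c,t)$ can be obtained from a normal spread~\cite{bu91,em97}. It consists of the preimages of the hyperplanes of $\F_{q^c}^{\,t+1}$ under a surjective linear map. We drop surjectivity, and with it the condition on $n$.

\medskip
\noindent\textbf{Construction A.}
Let $K=\F_{q^c}$ and let $\psi:\F_q^n\to K^{t+1}$ be $\F_q$-linear. For every $K$-hyperplane $\Pi$ of $K^{t+1}$, the preimage $\psi^{-1}(\Pi)$ has dimension $k+j$ for some $j\ge0$. Cover its $t$-subspaces by $\Gauss{j+t}{t}$ blocks as in Lemma~\ref{lem:basic}. Take the union of these coverings over all $\Pi$.

\begin{thm}
\label{thm:A}
Construction~A gives a covering, and for a suitable $\psi$ it has at most $(1+13q^{-d})H(c,t)$ blocks.
\end{thm}

\begin{proof}
The image of a $t$-subspace spans a $K$-space of dimension at most $t$, so it lies in some $\Pi$. Hence we have a covering.

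There are $H(c,t)$ hyperplanes. Choose $\psi$ uniformly at random and fix $\Pi$. The induced map $\F_q^n\to K^{t+1}/\Pi\cong K$ is then uniformly distributed. If its kernel has dimension $k+j$, its image has codimension $j$ over $\F_q$. For $j\ge1$ this happens with probability at most
\[
\Gauss{c}{j}q^{-jn}\le\kappa\,q^{-j(k+j)} .
\]
By Lemma~\ref{lem:est}, the expected number of blocks used for $\Pi$ is at most
\[
1+\kappa^2\sum_{j\ge1}q^{jt-j(k+j)}=1+\kappa^2\sum_{j\ge1}q^{-j(d-1+j)}\le1+13q^{-d}. \qedhere
\]
\end{proof}

This already gives the order of the second term of the covering number for all parameters.

\begin{cor}
$\frac12\max\{q^{-c},q^{-d}\}\le \bar C(c,t)-1\le 2q^{-c}+26q^{-d}$.
\end{cor}

\begin{proof}
Combine Lemmas~\ref{lem:est} and~\ref{lem:basic} and Theorem~\ref{thm:A} with $1+q^{-c}\le q^{-ct}H(c,t)\le1+2q^{-c}$.
\end{proof}

\subsection{Reduction to Bounded Dimension}

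In the reduced row echelon form of a typical subspace, all but the last few pivots lie in the leftmost columns. It is therefore enough to choose the last few rows of each block carefully. The following construction is an unrolled form of a recursion from~\cite{ev11}.

\medskip
\noindent\textbf{Construction B.}
Let $1\le t_0<t$ and $k_0=t_0+d-1$. Fix a subspace $W\subset\F_q^n$ of dimension $c+k_0$, and a covering $\D$ of the $t_0$-subspaces of $W$ by $k_0$-subspaces. Take the following blocks.
\begin{itemize}
\item All $X\in\Gr(k,n)$ with $X+W=\F_q^n$ and $X\cap W\in\D$.
\item For each hyperplane containing $W$, the covering of its $t$-subspaces from Lemma~\ref{lem:basic}.
\end{itemize}

\begin{thm}
\label{thm:B}
Construction~B gives a covering. Consequently,
\[
\bar C(c,t)\le\bar C(c,t_0)+\kappa q^{-t_0}\qquad\text{for all } t>t_0 .
\]
\end{thm}

\begin{proof}
The codimension of $W$ is $t-t_0$. Let $T$ be a $t$-subspace. If $T+W\ne\F_q^n$, then $T$ lies in a block of the second kind. Otherwise $T\cap W$ has dimension $t_0$ and lies in some $Y\in\D$. Then $X=T+Y$ has dimension $t+k_0-t_0=k$ and satisfies $X\cap W=Y$. So $X$ is a block of the first kind.

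For each $Y\in\D$, the blocks with $X\cap W=Y$ correspond to the complements of $W/Y$ in $\F_q^n/Y$. There are $q^{c(t-t_0)}$ of these. Fewer than $q^{t-t_0}$ hyperplanes contain $W$, and each contributes at most $\kappa q^{(c-1)t}$ blocks. Choose $\D$ optimal and divide by $q^{ct}$.
\end{proof}

The error term does not depend on $c$ or on $t$. This is what allows the dimension to grow.

\subsection{The Covering Theorem}

\begin{thm}
\label{thm:cover}
For every $\eps>0$ there is a number $N$ such that, for all prime powers $q$ and all $1\le t<k<n$ with $q^{n-t}\ge N$,
\[
\max\{B,H\}\le C_q(n,k,t)\le(1+\eps)\max\{B,H\},
\]
where $B=B(c,t)$ and $H=H(c,t)$.
\end{thm}

\begin{proof}
The lower bound is Lemma~\ref{lem:basic}. If $13q^{-d}\le\eps$, the upper bound is Theorem~\ref{thm:A}. This leaves a finite set $E$ of pairs $(q,d)$.

Choose $t_0\ge1$ with $\kappa2^{-t_0}\le\eps/2$. Apply Theorem~\ref{thm:be} to the finitely many triples $(q,d,t)$ with $(q,d)\in E$ and $t\le t_0$. We get a $c_0$ such that $C(c,t)\le(1+\eps/2)B(c,t)$ for all these triples and all $c\ge c_0$. For $(q,d)\in E$, $c\ge c_0$ and $t>t_0$, Theorem~\ref{thm:B} and Lemma~\ref{lem:est} give
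\[
\bar C(c,t)\le(1+\eps/2)\bar B(c,t_0)+\eps/2\le(1+\eps)\bar B(c,t).
\]
In the remaining cases $(q,d)\in E$ and $c<c_0$, so $q^{n-t}=q^{c+d-1}$ is bounded.
\end{proof}

\begin{cor}
\label{cor:iff}
We have $C_q(n,k,t)/B\to1$ as $n-k\to\infty$, uniformly in $q$, $k$ and $t$. Conversely, if $q$ is fixed, $n\to\infty$ and $C_q(n,k,t)/B\to1$, then $n-k\to\infty$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:cover}, since $q^{n-t}\ge2^c$ and $H\le(1+2^{1-c})B$.

For the converse, suppose that $c$ is constant along a subsequence. We may assume that either $d\to\infty$ or $d$ is constant. If $d\to\infty$, then
\[
C(c,t)/B(c,t)\ge(1+q^{-c})/(1+4q^{-d})\to1+q^{-c}.
\]
If $d$ is constant, then $t\to\infty$, and $C(c,t)/B(c,t)$ is nondecreasing in $t$ by the first inequality of Lemma~\ref{lem:basic}. A covering of size $B$ is a code of distance $d$. By~(\ref{eq:dual}) no such code exists once $k\ge c+2$. So the ratio is eventually bounded away from $1$.
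\end{proof}

For $1\le r<s<n$, let $T_q(n,s,r)$ be the least number of $r$-subspaces of $\F_q^n$ such that every $s$-subspace contains one of them. By duality, $T_q(n,s,r)=C_q(n,n-r,n-s)$. Lemma~\ref{lem:basic} shows that $T_q(n,s,r)/\Gauss{n}{r}$ is nondecreasing in $n$. Its limit $\tau_q(s,r)$ is the \emph{$q$-Tur\'an density}.

\begin{cor}
\label{cor:turan}
As $q^s\to\infty$, uniformly in $1\le r<s$,
\[
\tau_q(s,r)=(1+o(1))\max\left\{\Gauss{s}{r}^{-1},\ q^{-r(s-r)}\prod_{i=1}^{r-1}(1-q^{-i})\right\}.
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:cover} with $c=r$ and $t=n-s$, divide by $\Gauss{n}{r}$, and let $n\to\infty$. The quotient $B/\Gauss{n}{r}$ equals the first term, and $H/\Gauss{n}{r}$ tends to the second.
\end{proof}

\section{Erasure Codes at Every Rate}
\label{sec:erasure}

Suppose that a codeword $X\in\Gr(k,n)$ is sent and $d-1$ dimensions are erased. The receiver then sees a $t$-subspace of $X$.

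\begin{defi}
A code $\C\subseteq\Gr(k,n)$ has \emph{ambiguity at most $\eps$} if, for every $X\in\C$, at most $\eps\Gauss{k}{t}$ of the $t$-subspaces of $X$ lie in another codeword. It has \emph{list size at most $\lambda$} if no $t$-subspace lies in more than $\lambda$ codewords.
\end{defi}

The ambiguity bounds the probability that a uniformly random erasure cannot be decoded uniquely. The list size is a worst case parameter; codes with a given list size are the subspace packings of~\cite{ekoo}. Ambiguity $0$ and list size $1$ are each equivalent to minimum distance at least $d$. Counting the $t$-subspaces that lie in exactly one codeword shows that a code of ambiguity at most $\eps<1$ has at most $B/(1-\eps)$ codewords.

\subsection{Codes from Coverings}

\begin{thm}
\label{thm:amb}
For every $\eps>0$ there is a $\Delta$ such that, for all $q$ and all $1\le t<k\le n-\Delta$, there is a code in $\Gr(k,n)$ with at least $(1-\eps)B$ codewords and ambiguity at most $\eps$.
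\end{thm}

\begin{proof}
By Corollary~\ref{cor:iff}, for large $\Delta$ there is a covering with between $B$ and $(1+\eps^2/2)B$ blocks. Let $f(T)\ge1$ be the number of blocks containing $T$. Then
\[
\sum_{T:\,f(T)\ge2}f(T)\le2\sum_T\bigl(f(T)-1\bigr)\le\eps^2B\Gauss{k}{t}.
\]
So at most $\eps B$ blocks contain more than $\eps\Gauss{k}{t}$ subspaces $T$ with $f(T)\ge2$. Delete these blocks.
\end{proof}

This argument gives no constant bound on the list size. To get one, we apply it only with $n-k$ bounded, and then lengthen the code by a suitable rank-metric code.

\subsection{Rank-Metric Codes with Bounded Kernels}

We would like a space of $q^{mt}$ maps $\F_q^k\to\F_q^m$, no nonzero member of which vanishes on a $t$-subspace. For $k>m$ this is impossible, by the Singleton bound for the rank metric. We show that it fails only by a bounded amount as long as $k/m$ is bounded. The property we obtain is similar in spirit to the subspace designs of~\cite{gk16}.

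Put $r=d-1$. Let $R\ge1$, let $h$ divide $m$, and assume $k\le Rm$. Write $K=\F_{q^m}$ and $K_1=\F_{q^h}$, and let $\tau$ be the automorphism $x\mapsto x^{q^h}$ of $K$. Embed the dual space $U$ of $\F_q^k$ into $K^R$ as an $\F_q$-space. Then $\Hom(\F_q^k,K)=U\otimes_{\F_q}K$ is a $K_1$-space. The maps that vanish on a $t$-subspace $T$ form the subspace
\[
N_T=T^\perp\otimes K,\qquad \dim_{\F_q}T^\perp=r .
\]
Define a $K_1$-linear map $\sigma=(\sigma_1,\dots,\sigma_r):U\otimes K\to K^r$ by
\[
\sigma_e\bigl((\mu_0,\dots,\mu_{R-1})\otimes x\bigr)=\sum_{i=0}^{R-1}\tau^{ei}\bigl(\mu_i^{q^e}x\bigr),\qquad 1\le e\le r .
\]

\begin{lem}
\label{lem:kernel}
For every $t$-subspace $T$, the kernel of $\sigma$ on $N_T$ has $K_1$-dimension at most $w=2r^2R$.
\end{lem}

\begin{proof}
The \emph{level} of a nonzero vector of $K^R$ is the largest index of a nonzero component. Choose a basis $f_1,\dots,f_r$ of $T^\perp$ in echelon form. This means that the levels satisfy $i_1\le\dots\le i_r$, and that the top components of basis vectors of equal level are linearly independent over $\F_q$. Write $f_j=(\mu_{j,0},\dots,\mu_{j,R-1})$. The element $\sum_jf_j\otimes x_j$ is in the kernel if and only if
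\begin{equation}
\label{eq:system}
\sum_{j=1}^r\sum_{i\le i_j}\tau^{ei}\bigl(\mu_{j,i}^{q^e}x_j\bigr)=0,\qquad 1\le e\le r .
\end{equation}

We rescale the equations and the unknowns so that the terms of highest degree have an invertible coefficient matrix. Put
\[
u_e=\sum_{l<e}i_l,\qquad v_j=j\,i_j-u_j,\qquad g(e,j)=u_e+v_j-e\,i_j .
\]
Then $0\le u_e,v_j\le rR$, and $v_j$ depends only on the level $i_j$. Moreover,
\[
g(e,j)=\sum_{l=j}^{e-1}(i_l-i_j)\quad(e\ge j),\qquad
g(e,j)=\sum_{l=e}^{j-1}(i_j-i_l)\quad(e<j).
\]
Thus $g(e,j)\ge0$ always. It equals $0$ if $i_e=i_j$, and it is positive if $i_e<i_j$.

Let $D=2rR$. Substitute $x_j=\tau^{-v_j}(y_j)$, and apply $\tau^{D-u_e}$ to the $e$th equation of~(\ref{eq:system}). The term with indices $j,i$ becomes a multiple of $\tau^l(y_j)$, where
\[
l=D-u_e-v_j+ei=D-g(e,j)-e(i_j-i).
\]
We have $0\le l\le D$. Since $e\ge1$, the value $l=D$ occurs exactly when $g(e,j)=0$ and $i=i_j$. So the coefficient of $\tau^D(y_j)$ in the $e$th equation is
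\[
L_{e,j}=\begin{cases}\bigl(\tau^{D+v_j}(\mu_{j,i_j})\bigr)^{q^e}&\text{if }g(e,j)=0,\\ 0&\text{otherwise.}\end{cases}
\]
The matrix $L$ is block triangular with respect to the levels. Each diagonal block is a Moore matrix, formed from consecutive $q$th powers of elements that are independent over $\F_q$. Hence $L$ is invertible.

Multiplying by $L^{-1}$, we express each $y_j^{q^{hD}}$ as a polynomial in $y_1,\dots,y_r$ of smaller total degree. Every function on the solution set is a polynomial function. It is therefore a linear combination of the monomials whose exponents are all less than $q^{hD}$. So there are at most $q^{hDr}=|K_1|^w$ solutions.
\end{proof}

The bound $w$ does not depend on $h$. A small random perturbation of $\sigma$ therefore removes most of the kernels.

\begin{lem}
\label{lem:nearMRD}
Let $h\mid m$ and $k\le Rm$. There is a linear space $\cM\subseteq\Hom(\F_q^k,\F_q^m)$ with at least $q^{mt}$ elements and the following properties.
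\begin{enumerate}
\item For every $t$-subspace $T$, at most $q^{2wh}$ members of $\cM$ vanish on $T$.
\item For all but a fraction $2wq^{-h}$ of the $t$-subspaces $T$, only the zero map of $\cM$ vanishes on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $K_1$-linear maps $\Phi:U\otimes K\to K_1^w$ and $\Psi:K_1^w\to K^r$ independently and uniformly at random. Let $\cM=\ker(\sigma+\Psi\Phi)$. Then $|\cM|\ge q^{m(k-r)}=q^{mt}$. Since $\Psi\Phi$ has rank at most $w$, Lemma~\ref{lem:kernel} gives property 1).

Fix $T$. The spaces $N_T$ and $K^r$ have the same dimension over $K_1$. The determinant of $\sigma+\Psi\Phi$ on $N_T$ is a polynomial in the entries of $\Psi$ and of $\Phi|_{N_T}$, which are independent and uniform in $K_1$. Its degree is at most $2w$, since all minors of $\Psi\Phi$ of order greater than $w$ vanish identically. It is not the zero polynomial. Indeed, by Lemma~\ref{lem:kernel} we may let $\Psi\Phi$ map the kernel of $\sigma|_{N_T}$ isomorphically onto a complement of $\sigma(N_T)$, and vanish on a complement of that kernel. By the Schwartz--Zippel lemma, the determinant is zero with probability at most $2wq^{-h}$. Averaging over $T$ gives a choice of $\Phi$ and $\Psi$ with property 2).
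\end{proof}

\subsection{A New Code from an Old Code}

We now use Construction~D of~\cite{st15}, with $\cM$ in place of an MRD code.

\medskip
\noindent\textbf{Construction C.}
Let $\C_1\subseteq\Gr(k,k+c_1)$ have ambiguity at most $\eta$, and let $\cM$ be as in Lemma~\ref{lem:nearMRD}. Identify each $X_1\in\C_1$ with $\F_q^k$ by choosing a basis. The code $\C\subseteq\Gr(k,k+c_1+m)$ consists of the graphs
\[
\{(x,\varphi(x)):x\in X_1\},\qquad X_1\in\C_1,\ \varphi\in\cM .
\]

\begin{thm}
\label{thm:C}
The code $\C$ has at least $|\C_1|q^{mt}$ codewords, ambiguity at most $\eta+2wq^{-h}$, and list size at most $\Gauss{c_1+d-1}{d-1}q^{2wh}$.
\end{thm}

\begin{proof}
Distinct pairs $(X_1,\varphi)$ have distinct graphs, which gives the size. A $t$-subspace $T$ of the codeword $(X_1,\varphi)$ is the graph of $\varphi$ on a $t$-subspace $T_1\subset X_1$. A codeword $(X_1',\varphi')$ contains $T$ if and only if $T_1\subset X_1'$ and $\varphi'$ agrees with $\varphi$ on $T_1$. There are at most $\Gauss{c_1+d-1}{d-1}$ choices of $X_1'$, and for each of them at most $q^{2wh}$ choices of $\varphi'$.

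If $T$ lies in a second codeword, then either $T_1$ lies in a second member of $\C_1$, or a nonzero member of $\cM$ vanishes on $T_1$. These two cases account for fractions at most $\eta$ and $2wq^{-h}$ of the subspaces $T_1\subset X_1$.
\end{proof}

\begin{thm}
\label{thm:list}
Fix $q$, $d\ge2$, $\eps>0$ and $0<\rho<1$. There are $\lambda$ and $n_0$ such that, for all $n\ge n_0$ and all $d\le k\le\rho n$, there is a code in $\Gr(k,n)$ with at least $(1-\eps)B$ codewords, ambiguity at most $\eps$, and list size at most $\lambda$. For $\rho=1/2$, the numbers $\lambda$ and $n_0$ can be chosen to depend on $\eps$ only.
\end{thm}

\begin{proof}
We may assume $\eps<1$. Put $\eta=\eps/2$ and $R=\lceil1/(1-\rho)\rceil$. Choose $h$ with $2wq^{-h}\le\eta$. Choose $\Delta$ as in Theorem~\ref{thm:amb} for $\eta$, and large enough that $2^{-\Delta}\le\eta$.

Given $n$ and $k$, choose $c_1$ with $\Delta\le c_1<\Delta+h$ such that $h$ divides $m=c-c_1$. For large $n$ we have $Rm\ge n-R(\Delta+h)\ge k$. Apply Construction~C to a code $\C_1$ from Theorem~\ref{thm:amb} of length $k+c_1$. By Lemma~\ref{lem:est}, the resulting code has at least
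\[
(1-\eta)B(c_1,t)\,q^{mt}\ge(1-\eta)^2B(c,t)\ge(1-\eps)B(c,t)
\]
codewords. By Theorem~\ref{thm:C}, its ambiguity is at most $\eps$, and its list size is bounded in terms of $q$, $d$, $\Delta$, $R$ and $h$.

Now let $\rho=1/2$. If $4q^{-d}\le\eps$, the lifted MRD code has list size $1$ and at least $(1-\eps)B$ codewords, by Lemma~\ref{lem:est}. Only finitely many pairs $(q,d)$ remain.
\end{proof}

\begin{rem}
For $\rho>1/2$ one cannot take $\lambda=1$. By~(\ref{eq:dual}), a code of minimum distance $d\le c$ has at most $2q^{-(d-1)(2k-n)}B$ codewords.
\end{rem}

\section{Non-Constant Dimension Codes}
\label{sec:mixed}

In this section $k=\lfloor n/2\rfloor$ and $2\le d\le k$. For odd $n$ the two middle dimensions $k$ and $k+1$ have the same packing bound $B$. We show that for even subspace distance they have to share it. Interactions between dimensions were studied by semidefinite programming in~\cite{bpv13,hi20} and by Johnson type arguments in~\cite{hkk19}. In particular, \cite{hi20} treats length $7$ and subspace distance $4$ for all $q$. The following eigenvalue argument applies to all parameters.

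\begin{thm}
\label{thm:two}
Let $n=2k+1$, and let $\C$ have minimum subspace distance at least $2d$. Suppose that $\C$ has $\alpha B$ codewords of dimension $k$ and $\beta B$ codewords of dimension $k+1$. Then
\[
\alpha+\beta\le1-(q-1)\alpha\beta .
\]
\end{thm}

\begin{proof}
If $\beta=0$, this is~(\ref{eq:B}). So let $\beta>0$.

Let $\D\subseteq\Gr(a,n)$ be nonempty, with $a\in\{k,k+1\}$, and let $z$ be its characteristic vector. The vector $f_\D=W_az$ counts the members of $\D$ that contain each $t$-subspace. Let $z_i$ be the orthogonal projection of $z$ onto $V_i$. Since $\theta_0(a)\|z_0\|^2=\bigl(\sum_Tf_\D(T)\bigr)^2/\Gauss{n}{t}$, Proposition~\ref{prop:eig} gives
\begin{equation}
\label{eq:moment}
S(\D):=\Gauss{n}{t}\,\frac{\sum_Tf_\D(T)^2}{\bigl(\sum_Tf_\D(T)\bigr)^2}
=1+\sum_{i=1}^t\frac{\theta_i(a)}{\theta_0(a)}\cdot\frac{\|z_i\|^2}{\|z_0\|^2}.
\end{equation}
From the formula for $\theta_i(a)$ we get
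\[
\frac{\theta_i(a)}{\theta_0(a)}=q^{i(a-t)}\,\frac{\Gauss{t}{i}\Gauss{n-a}{i}}{\Gauss{a}{i}\Gauss{n-t}{i}} .
\]
Hence, for $1\le i\le t$,
\begin{equation}
\label{eq:ratio}
\frac{\theta_i(k+1)}{\theta_0(k+1)}\Big/\frac{\theta_i(k)}{\theta_0(k)}
=q^i\left(\frac{q^{k+1-i}-1}{q^{k+1}-1}\right)^2\le\frac1q .
\end{equation}

Now let $\D$ be the set of codewords of dimension $k+1$, and let $\D^\perp$ be the set of their orthogonal complements. Then $\D^\perp$ is a code in $\Gr(k,n)$ of injection distance at least $d$. So $f_{\D^\perp}$ is the characteristic vector of a set of density $\beta$, and $S(\D^\perp)=1/\beta$. Complementation is an isomorphism of the two Grassmann graphs, so the norms $\|z_i\|$ are the same for $\D$ and $\D^\perp$. By~(\ref{eq:moment}) and~(\ref{eq:ratio}),
\[
S(\D)\le1+\frac{1-\beta}{q\beta}.
\]

Codewords of dimensions $k$ and $k+1$ meet in dimension at most $k-d=t-1$. Therefore $f_\D$ vanishes on the $\alpha\Gauss{n}{t}$ subspaces of dimension $t$ that lie in codewords of dimension $k$. The Cauchy--Schwarz inequality gives $(1-\alpha)S(\D)\ge1$. Together, the two bounds on $S(\D)$ give $q\alpha\beta\le(1-\alpha)(1-\beta)$, which is the claim.
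\end{proof}

\begin{ex}
For $q=2$, $n=7$ and subspace distance $4$, there are at most $381$ codewords of dimensions $3$ and $4$ together. Bounding the two dimensions separately gives $762$.
\end{ex}

\begin{thm}
\label{thm:mixed}
Let $2\le d\le k=\lfloor n/2\rfloor$ and $M=q^{(n-k)(k-d+1)}$. Put $\nu=1$ if $n$ is even and $\nu=2$ if $n$ is odd. Then
\begin{align*}
M&\le A^S_q(n,2d)\le(1+11q^{-d})\,M,\\
\nu M&\le A^S_q(n,2d-1)\le(1+11q^{-d})\,\nu M,\\
\nu M&\le A^I_q(n,d)\le(1+11q^{-d})\,\nu M .
\end{align*}
\end{thm}

\begin{proof}
\emph{Upper bounds.} In all three cases, the codewords of any one dimension have injection distance at least $d$. The dimensions $k$ and $n-k$ together contribute at most $\nu B$ codewords. In the first case they contribute at most $B$, by Theorem~\ref{thm:two}. Here $B\le(1+4q^{-d})M$.

Let $1\le i\le k-d$. By~(\ref{eq:B}), Lemma~\ref{lem:est} and duality, each of the dimensions $k-i$ and $n-k+i$ contributes at most
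\[
2q^{(c+i)(t-i)}\le2Mq^{-i(d-1+i)}
\]
codewords, where we used $c-t\ge d-1$. At most one codeword has dimension less than $d$, and at most one has codimension less than $d$. Since $M\ge q^d$, all dimensions other than $k$ and $n-k$ contribute at most $4.28\,q^{-d}M+2\le7q^{-d}M$ codewords. The upper bounds follow.

\emph{Lower bounds.} The lifted MRD code has $M$ codewords. It remains to get $2M$ codewords for $n=2k+1$ in the last two cases. This is the puncturing construction of~\cite{et09}, which was applied to the injection metric in~\cite{st15}. We give the details.

Take the lifted MRD code of distance $d$ in $\Gr(k+1,2k+2)$. It has $q^{k+1}M$ codewords. Let $Z$ be the hyperplane on which the last coordinate vanishes. Let $v=(x,y)\notin Z$, where $x,y\in\F_q^{k+1}$ and $x\ne0$. Being contained in $Z$ imposes $k+1$ homogeneous linear conditions on the map, so at least $M$ codewords lie in $Z$. Evaluation at $x$ is surjective on the MRD code, so exactly $M$ codewords contain $v$.

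Keep the codewords in $Z$, and intersect those through $v$ with $Z$. Two of the resulting subspaces of the same dimension have injection distance at least $d$. Two of different dimensions meet in dimension at most $k+1-d$, so $d_I\ge d$ and $d_S\ge2d-1$ for them.
\end{proof}

\begin{rem}
Theorem~\ref{thm:two} also describes the nearly optimal codes of odd length and even subspace distance. If such a code has $(1-o(1))M$ codewords and $q^d\to\infty$, then $\alpha+\beta\to1$ and hence $\alpha\beta\to0$. So almost all of its codewords have the same dimension.
\end{rem}

\section{Comparison of Code Sizes}
\label{sec:compare}

Table~\ref{tab:const} shows the limiting ratios to $B$ for $k=n/2\to\infty$. For lifted MRD codes the limit is $\prod_{i\ge d}(1-q^{-i})$. For the general covering of Lemma~\ref{lem:basic} it is $\prod_{i=1}^{d-1}(1-q^{-i})^{-1}$. Theorems~\ref{thm:cover} and~\ref{thm:amb} replace both by $1$, the first for coverings and the second for codes of vanishing ambiguity.

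\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
$(q,d)$ & lifted MRD & Theorem~\ref{thm:amb} & Lemma~\ref{lem:basic} & Theorem~\ref{thm:cover}\\\hline
$(2,2)$ & $0.578$ & $1$ & $2$ & $1$\\
$(2,3)$ & $0.770$ & $1$ & $2.667$ & $1$\\
$(3,2)$ & $0.840$ & $1$ & $1.5$ & $1$\\\hline
\end{tabular}
\caption{Limiting sizes of erasure codes (left) and coverings (right), divided by $B$.}
\label{tab:const}
\end{table}

Silberstein and Trautmann observed in their examples that puncturing beats the injection metric codes of~\cite{kh09} for odd $n$ but not for even $n$. Table~\ref{tab:mixed} lists the values reported in~\cite{st15} next to the leading term from Theorem~\ref{thm:mixed}. The theorem explains the pattern. For odd $n$, puncturing fills both middle dimensions and is asymptotically optimal as $q^d\to\infty$. For even $n$, the middle dimension alone is asymptotically optimal. General bounds for these codes, tight up to constant factors, can be found in~\cite{hkk16}.

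\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c||c|}
\hline
$(n,d)$ & punctured~\cite{st15} & \cite{kh09} & $\log_2(\nu M)$\\\hline
$(11,2)$ & $25.14$ & $24.63$ & $25$\\
$(12,2)$ & $29.76$ & $30.34$ & $30$\\
$(13,3)$ & $28.99$ & $28.03$ & $29$\\
$(14,3)$ & $33.58$ & $35.00$ & $35$\\\hline
\end{tabular}
\caption{Binary logarithms of the sizes of codes for the injection metric, $q=2$.}
\label{tab:mixed}
\end{table}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have determined $q$-covering numbers up to a factor $1+\eps$ for all but finitely many pairs $(q,n-t)$, and the sizes of optimal non-constant dimension codes up to the same factor for all but finitely many pairs $(q,d)$. We have also shown that the packing bound governs erasure correction at every rate, once a constant list and a small ambiguity are allowed.

The main question left open is whether Theorem~\ref{thm:list} holds with $\lambda=1$ for all $k\le n/2$. Our method cannot show this. The $t$-subspaces $T$ with $T+W\ne\F_q^n$ in Construction~B are rare, but every block of the first kind contains some of them.

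For fixed $q$ and $d$ we obtain no explicit rate of convergence in Theorem~\ref{thm:cover}, because we use Theorem~\ref{thm:be}. It would be interesting to know the true rate, and the exact values of $\tau_q(s,r)$ for small $q$ and $s$. One may also ask for an analog of Theorem~\ref{thm:list} in which errors and erasures occur together.

\end{document}
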